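\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.23in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title[A short proof of Fung's theorem]{A short proof of Fung's theorem on symplectic fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fung showed that the canonical plumbing of a lens space minimizes $b_2$ among the symplectic fillings of the standard contact structure exactly when its graph avoids four explicit infinite families. We give a short proof. In the polygon triangulation that encodes a filling, we start at a shortest diagonal missing the distinguished vertex and move outwards. The triangles we cross are forced, and if the first three families are absent, a member of the fourth appears within three steps.
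\end{abstract}
\maketitle

\section{Introduction}

Lens spaces are a basic testing ground for the question of which 4-manifolds a given 3-manifold bounds. The symplectic fillings of the standard contact structure $\xist$ were classified by McDuff \cite{McD} for $L(p,1)$ and by Lisca \cite{Lis} for all $L(p,q)$. Bhupal and Ozbagci \cite{BO16,BO22} related these fillings to one another by rational blowdowns.

Let $p>q\ge1$ be coprime, and orient $L(p,q)$ as $-p/q$-surgery on the unknot. Write
$$\frac pq=[a_1,\dots,a_h]^-:=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_h}}},\qquad a_j\ge2.$$
The \emph{canonical plumbing} $X(p,q)$ is the plumbing of disk bundles over spheres along the path $\Gamma$ with weights $-a_1,\dots,-a_h$. It is a symplectic filling of $(L(p,q),\xist)$.

Aceto, McCoy and Park \cite{AMP} proved that ten forbidden induced subgraphs of $\Gamma$ decide whether $X(p,q)$ minimizes $b_2$ among smooth negative-definite fillings; see also \cite{FP}. On the symplectic side, Lisca showed that $X(p,q)$ is the only filling up to blowups when every $a_j\ge5$ \cite[\S2]{Lis}, and Fung \cite{Fung} found the exact condition. To state it, we record a weighted path by the negatives of its weights. For $k,s\ge0$, put
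\begin{align*}
A_k&:=(4+k,\,2^{[k]}), & C_{k,s}&:=(5+k,\,2^{[s]},\,3,\,2^{[k+2]}),\\
B_k&:=(3,\,2^{[k]},\,3), & D_{k,s}&:=(2+s,\,5+k,\,2^{[k]},\,3,\,2^{[s]}),
\end{align*}
where $a^{[r]}$ stands for the entry $a$ repeated $r$ times. Call the resulting families $A,B,C,D$, and set
$$C':=\{C_{k,s}\mid k\ge s\},\qquad D':=\{D_{k,s}\mid k+1\ge s,\ s\ne2,\ (k,s)\ne(0,0)\}.$$
Our purpose is to give a short proof of the following result.

\begin{thm}[{Fung \cite[Thm.~1.1]{Fung}}]\label{thm:main}
For a lens space $L=L(p,q)$, these three conditions are equivalent:
\begin{enumerate}[label=(\roman*), font=\upshape]
\item\label{it:min} no symplectic filling of $(L,\xist)$ has smaller $b_2$ than $X(p,q)$;
\item\label{it:blow} all symplectic fillings of $(L,\xist)$ are blowups of $X(p,q)$;
\item\label{it:comb} no member of $A\cup B\cup C'\cup D'$ is an induced subgraph of $\Gamma$.
\end{enumerate}
\end{thm}

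\begin{rem}\label{rem:list}
As observed in \cite[Rem.~1.2]{Fung}, condition \ref{it:comb} is unchanged if we use all of $A\cup B\cup C\cup D$. Indeed, $C_{k,s}$ begins with $A_{k+1}$ when $s>k$. The path $D_{k,s}$ contains $C_{k,k}\in C'$ when $s\ge k+2$, and begins with $A_0$ when $s=2$. Finally, $D_{0,0}=(2,5,3)$ begins with the reverse of $A_1$. We work with the full families from now on.
\end{rem}

\subsection*{Proof outline for Theorem~\ref{thm:main}}

Like Fung, we start from Lisca's classification and Riemenschneider's duality. We view Lisca's tuples as triangulations of a polygon, following Christophersen and Stevens \cite{Chr,Ste}; this picture was applied to fillings in \cite{BO22}. The equivalence \ref{it:min}$\Leftrightarrow$\ref{it:blow}, the implication \ref{it:min}$\Rightarrow$\ref{it:comb}, and the description of $A\cup B\cup C$ by a single inequality are the easy parts. For these we recast Fung's arguments in this language, with full proofs.

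What is new is the argument for the main implication \ref{it:comb}$\Rightarrow$\ref{it:min}. The proof in \cite{Fung}, the only earlier one we know, puts blowup sequences into a normal form and runs a nested case analysis over all words in left and right blowups. This yields three families of lower bounds on the dual continued fraction, and further case analyses convert each family into subgraphs. We go in the opposite direction, from the innermost triangle outwards. In this direction the given lens space dictates every step (Lemma~\ref{lem:fan}), so no normal form is needed and there are no words to enumerate. Each step before the last also gives an equality, so $D_{k,s}$ can be read off directly (Lemma~\ref{lem:D}). The outward growth is analogous to Wahl's recursion for the chains that can be rationally blown down \cite[Prop.~3.11]{KSB}, and triangulations of the same zigzag shape appear in \cite[\S4.2]{HTU}.

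\subsection*{Structure of the article}

Section~\ref{sec:lisca} states Lisca's theorem. Section~\ref{sec:setup} rephrases it with triangulations, and Section~\ref{sec:dual} expresses the constraint on these triangulations in terms of $\Gamma$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\subsection*{Notations}

As in \cite{Lis,Fung}, fillings are compared up to orientation-preserving diffeomorphism, and a manifold counts as a blowup of itself. We say that $\Gamma$ \emph{contains} a weighted path if the path is an induced subgraph of $\Gamma$. This means that its tuple, or the reversed tuple, is a block of consecutive entries of $(a_1,\dots,a_h)$.

\section{Lisca's construction}\label{sec:lisca}

Write $p/(p-q)=[c_1,\dots,c_\ell]^-$ with all $c_v\ge2$. A \emph{zero tuple} is a tuple $\n=(n_1,\dots,n_\ell)$ of non-negative integers such that $[n_1,\dots,n_\ell]^-=0$ and all denominators in this continued fraction are positive. Let $Z_{p,q}$ be the set of zero tuples with $n_v\le c_v$ for all $v$.

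For $\n\in Z_{p,q}$, Lisca builds a manifold $W_{p,q}(\n)$ with boundary $L(p,q)$ by attaching $\sum_v(c_v-n_v)$ two-handles to $S^1\times D^3$. Its boundary is a rational homology sphere, so it has $b_1=0$ and
\begin{equation}\label{eq:b2}
b_2(W_{p,q}(\n))=\sum_{v=1}^{\ell}(c_v-n_v)-1.
\end{equation}

\begin{thm}[{Lisca \cite[Thm.~1.1]{Lis}}]\label{thm:lisca}
Each $W_{p,q}(\n)$ with $\n\in Z_{p,q}$ is a symplectic filling of $(L(p,q),\xist)$, and each symplectic filling of $(L(p,q),\xist)$ is a blowup of one of these manifolds.
\end{thm}

The plumbing $X(p,q)$ is $W_{p,q}(\n)$ for $\n=(1,2^{[\ell-2]},1)$, or for $\n=(0)$ if $\ell=1$; see \cite[\S1]{Lis} and \cite{BO16}. If $\ell=1$, then $Z_{p,q}=\{(0)\}$ and every $a_j$ equals $2$, so all three conditions of Theorem~\ref{thm:main} hold. We therefore assume $\ell\ge2$.

\section{Set up}\label{sec:setup}

Take a convex polygon with vertices $0,1,\dots,\ell$ in cyclic order. For a triangulation $T$ of it by diagonals, let $n_v$ be the number of triangles at $v$. The map $T\mapsto(n_1,\dots,n_\ell)$ is a bijection from triangulations to zero tuples of length $\ell$ (\cite{Chr,Ste}; see also \cite[\S4.2]{HTU} or \cite[\S2]{BO22}). Call $T$ \emph{allowed} if its tuple lies in $Z_{p,q}$.

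The plumbing corresponds to the triangulation $T_0$ in which $0$ is joined to every other vertex. Any $T\ne T_0$ has a diagonal $xy$ with $1\le x<y$. Such a diagonal borders an \emph{inner} triangle, whose third vertex lies between $x$ and $y$, and an \emph{outer} triangle, whose third vertex does not. Here and below, ``between'' and ``distance'' refer to the vertices as integers.

\begin{lem}\label{lem:unique}
Each of \ref{it:min} and \ref{it:blow} holds if and only if $T_0$ is the only allowed triangulation.
\end{lem}

\begin{proof}
If only $T_0$ is allowed, then Theorem~\ref{thm:lisca} gives \ref{it:blow}, and \ref{it:blow} implies \ref{it:min}. Now suppose that some $T\neq T_0$ is allowed. Every triangulation has $\ell-1$ triangles, so $n_1+\dots+n_\ell=3(\ell-1)-n_0$. By \eqref{eq:b2}, $b_2-n_0$ is the same for all allowed triangulations. All triangles of $T_0$ meet $0$, whereas an inner triangle of $T$ does not. Hence the filling given by $T$ has smaller $b_2$ than $X(p,q)$, and both conditions fail.
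\end{proof}

\section{Duality and adjusted values}\label{sec:dual}

Place $h+1$ \emph{tokens}, numbered $0,\dots,h$, at the positions
$$t_0=1,\qquad t_j=t_{j-1}+a_j-2\quad(1\le j\le h).$$
Let $e(v)$ be the number of tokens at $v$, and call $v$ \emph{marked} if $e(v)\ge1$. Blocks of consecutive entries of $(a_1,\dots,a_h)$ correspond to runs of consecutive tokens. In particular, $\Gamma$ contains one of our paths exactly when some run of consecutive tokens, read in one of the two directions, has the following successive gaps:
\begin{equation}\label{eq:gaps}
\begin{aligned}
A_k&:\ (k+2,\,0^{[k]}), &\qquad C_{k,s}&:\ (k+3,\,0^{[s]},\,1,\,0^{[k+2]}),\\
B_k&:\ (1,\,0^{[k]},\,1), &\qquad D_{k,s}&:\ (s,\,k+3,\,0^{[k]},\,1,\,0^{[s]}).
\end{aligned}
\end{equation}

Riemenschneider's point rule \cite{Rie} says the following. For $1\le j\le h$, put $a_j-1$ dots in row $j$ of an array, in the columns $t_{j-1},\dots,t_j$. Then there are $t_h=\ell$ columns, and column $v$ has $c_v-1$ dots. The rows meeting column $v$ are consecutive, and rows $j$ and $j+1$ both meet it exactly when $t_j=v$. Thus $c_v-2$ is the number of $j$ with $0<j<h$ and $t_j=v$, which gives
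\begin{equation}\label{eq:dual}
e(v)=c_v-2\quad(1<v<\ell),\qquad e(v)=c_v-1\quad(v=1,\ell).
\end{equation}
So the numbers $e(v)$ are the adjusted weights of \cite{AMP}, called adjusted values in \cite{Fung}.

\begin{defn}
A \emph{chord} of a triangulation is one of its diagonals, or one of the two sides of the polygon at $0$. Thus the only edges that are not chords are the sides $\{v,v+1\}$ with $1\le v<\ell$.
\end{defn}

\begin{lem}\label{lem:capacity}
A triangulation is allowed if and only if each vertex $v\ne0$ meets at most $e(v)+1$ chords.
\end{lem}

\begin{proof}
The vertex $v$ meets $n_v+1$ edges. Of these, $n_v-1$ are chords if $1<v<\ell$, and $n_v$ are chords if $v\in\{1,\ell\}$. Now compare the condition $n_v\le c_v$ with \eqref{eq:dual}.
\end{proof}

Reversing $(a_1,\dots,a_h)$ reflects the tokens and the allowed triangulations by $v\mapsto\ell+1-v$, with $0$ fixed. The words ``by symmetry'' below refer to this reflection.

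\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the condition that accounts for $A$, $B$ and $C$. In the terminology of \cite{Fung}, it says that the adjusted values cover $(1,0^{[k]},k)$ for some $k\ge 1$.

\begin{defn}
An ordered pair $(x,y)$ of marked vertices is \emph{close} if $2\le|x-y|\le e(y)+1$.
\end{defn}

\begin{lem}[{cf.\ \cite[Lems.~5.8 and~5.12]{Fung}}]\label{lem:ABC}
There is a close pair if and only if $\Gamma$ contains a member of $A\cup B\cup C$.
\end{lem}

\begin{proof}
In the runs \eqref{eq:gaps} for $A_k$, $B_k$ and $C_{k,s}$, the positions of the first and last tokens form a close pair.

Conversely, choose a close pair $(x,y)$ with $d=|x-y|$ minimal. By symmetry, assume $x<y$. By minimality, no vertex strictly between $x$ and $y-1$ is marked. The run from the last token at $x$ to the $(d-1)$st token at $y$ therefore has gaps
$$(d,\,0^{[d-2]})\ \text{ if } e(y-1)=0,\qquad (d-1,\,0^{[s]},\,1,\,0^{[d-2]})\ \text{ if } e(y-1)=s+1\ge1.$$
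The first gives $A_{d-2}$. The second gives $B_s$ if $d=2$, begins with $A_0$ if $d=3$, and gives $C_{d-4,s}$ if $d\ge4$.
\end{proof}

Next we show that once a vertex has used all its chords, a whole fan of triangles is forced.

\begin{defn}
Let $xy$ be a chord of an allowed triangulation, with $x,y\ne0$. Write $x\to y$ if $x$ meets $e(x)+1$ chords whose other ends lie between $x$ and $y$, with $y$ included. This is automatic if $x$ is unmarked.
\end{defn}

\begin{lem}\label{lem:fan}
Suppose $x\to y$. Then there is a marked vertex strictly beyond $x$, on the side away from $y$. If $x'$ is the nearest one, then $e(y)\ge|x-x'|$, and equality implies $y\to x'$.
\end{lem}

\begin{proof}
By symmetry, assume $x<y$. Let $v$ be the third vertex of the outer triangle on $xy$. By Lemma~\ref{lem:capacity}, the edge $xv$ cannot be a chord, so $v=x-1\ge1$. Hence $vy$ is a chord. If $v$ is unmarked, then $v\to y$ and we repeat the argument. We eventually reach a marked vertex $x'$, having found $x-x'+1$ chords joining $y$ to $x',\dots,x$. Lemma~\ref{lem:capacity} gives $e(y)\ge x-x'$, and in the case of equality these chords show that $y\to x'$.
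\end{proof}

The following lemma is the heart of the proof. Figure~\ref{fig:zigzag} illustrates its notation.

\begin{lem}\label{lem:D}
If some $T\ne T_0$ is allowed and there is no close pair, then $\Gamma$ contains a member of $D$.
\end{lem}

\begin{proof}
Since there is no close pair,
\begin{equation}\label{eq:far}
|u-v|\ge e(v)+2\quad\text{whenever $u,v$ are marked and $|u-v|\ge2$.}
\end{equation}
In particular, no two marked vertices are at distance $2$.

Take a shortest diagonal of $T$ that misses $0$. The other two edges of its inner triangle are sides of the polygon, so its ends are at distance $2$, and one of them is unmarked. By symmetry, we may call the ends $x_0$ and $x_1=x_0+2$, with $x_0$ unmarked. Thus $x_0\to x_1$.

Now iterate Lemma~\ref{lem:fan}. Given $x_{i-1}\to x_i$, let $x_{i+1}$ be the nearest marked vertex beyond $x_{i-1}$, and put $g_i=|x_{i+1}-x_{i-1}|\ge1$. Then $e(x_i)\ge g_i$. If equality holds, then $x_i\to x_{i+1}$ and we continue. The vertices move outwards,
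$$\dots<x_4<x_2<x_0<x_1<x_3<x_5<\cdots,$$
so the process stops at some index $m\ge1$. The vertices $x_1,\dots,x_{m+1}$ are marked, and
\begin{equation}\label{eq:zigzag}
e(x_i)=g_i\quad(1\le i<m),\qquad e(x_m)>g_m.
\end{equation}

Since $x_1-x_2=g_1+2$, inequality \eqref{eq:far} gives $e(x_1)\le g_1$ and $e(x_2)\le g_1$. Hence $m\ge2$, and
$$x_3-x_1=g_2\le e(x_2)\le g_1=e(x_1).$$
By \eqref{eq:far}, this forces $g_2=1$. The vertex $x_1-1$ is then at distance $2$ from $x_3$, so it is unmarked. Therefore $x_2,x_1,x_3$ are consecutive marked vertices. Put $k=g_1-1$, so that $x_1-x_2=k+3$ and $e(x_1)=k+1$.

\medskip\noindent\textbf{Case 1: }$m=2$.
Here $e(x_2)\ge2$. The run from the second-to-last token at $x_2$ to the first token at $x_3$ has gaps $(0,k+3,0^{[k]},1)$. This is $D_{k,0}$.

\medskip\noindent\textbf{Case 2: }$m=3$.
Put $s=g_3$. Here $e(x_2)=1$ and $e(x_3)\ge s+1$. The run from the last token at $x_4$ to the $(s+1)$st token at $x_3$ has gaps $(s,k+3,0^{[k]},1,0^{[s]})$. This is $D_{k,s}$.

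\medskip\noindent\textbf{Case 3: }$m\ge4$.
We show that this cannot happen. For $2\le i<m$, one of $g_i$ and $g_{i+1}$ equals $1$, since otherwise \eqref{eq:far} and \eqref{eq:zigzag} would give
$$g_i\ge e(x_{i+1})+2>g_{i+1}\ge e(x_i)+2>g_i.$$
Applying \eqref{eq:far} to $x_5-x_1=g_4+1$ gives $g_4\ge e(x_1)+1=k+2$, so $g_3=1$. Applying it to $x_1-x_4=k+4$ gives $e(x_4)\le k+2\le g_4$, so $m\ge5$. As $g_4\ge2$, we get $g_5=1$. But then the marked vertices $x_2$ and $x_6$ are at distance $g_3+g_5=2$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.7]
\draw[gray] (1,0)--(7,0);
\foreach \pos/\rad in {6/1,6/1.5,6/2,7/2.5,7/3} {\draw (\pos,0) arc (0:180:\rad);}
\foreach \pos in {1,2,6,7} {\node[circle,draw,fill=black,inner sep=1.5pt] at (\pos,0) {};}
\foreach \pos in {3,4,5} {\node[circle,draw,fill=white,inner sep=1.5pt] at (\pos,0) {};}
\foreach \pos/\lab in {4/0,6/1,2/2,7/3,1/4} {\node at (\pos,-0.55) {$x_{\lab}$};}
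\foreach \pos/\lab in {1/1,2/1,3/0,4/0,5/0,6/2,7/2} {\node at (\pos,-1.25) {$\lab$};}
\node at (0.2,-1.25) {$e(v)$:};
\end{tikzpicture}
\caption{An allowed triangulation for $\Gamma=D_{1,1}=(3,6,2,3,2)$, with the vertices $1,\dots,7$ drawn on a line. The vertex $0$, which is joined to $1$ and $7$, is omitted. Here $m=3$ and $(g_1,g_2,g_3)=(2,1,1)$.}
\label{fig:zigzag}
\end{figure}

For the converse we draw the required triangulations. They correspond to the tuples used in \cite[Lem.~5.13]{Fung}.

\begin{lem}\label{lem:converse}
If $\Gamma$ contains a member of $A\cup B\cup C\cup D$, then some $T\ne T_0$ is allowed.
\end{lem}

\begin{proof}
Suppose that $\Gamma$ contains a member of $A\cup B\cup C$. By Lemma~\ref{lem:ABC} there is a close pair $(x,y)$, and by symmetry we may assume $x<y$. Join $y$ to $x,\dots,y-2$, and join $0$ to all other vertices except those strictly between $x$ and $y$. In this triangulation, $y$ meets $y-x\le e(y)+1$ chords, the marked vertex $x$ meets two, and every other nonzero vertex meets at most one.

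Suppose instead that $\Gamma$ contains $D_{k,s}$. By \eqref{eq:gaps} and symmetry, there are marked vertices
$$w,\qquad x=w+s,\qquad y=x+k+3,\qquad z=y+1$$
with $e(y)=k+1$ and $e(z)\ge s+1$, and with $e(x)\ge2$ if $w=x$. Join $y$ to $x,\dots,y-2$, join $z$ to $w,\dots,x$, and join $0$ to all other vertices except those strictly between $w$ and $z$. In this triangulation, $y$ meets $k+2$ chords and $z$ meets $s+2$. The vertices $w$ and $x$ meet two chords each if they are distinct, and three if they coincide. Every other nonzero vertex meets at most one.

In both cases the triangulation is allowed by Lemma~\ref{lem:capacity}, and it differs from $T_0$ because it has the diagonal $xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ABC}, \ref{lem:D} and \ref{lem:converse}, $T_0$ is the only allowed triangulation if and only if $\Gamma$ contains no member of $A\cup B\cup C\cup D$. The former condition is equivalent to each of \ref{it:min} and \ref{it:blow} by Lemma~\ref{lem:unique}. The latter is equivalent to \ref{it:comb} by Remark~\ref{rem:list}.
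\end{proof}

\end{document}
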